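\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{fact}[theorem]{FACT}
\newtheorem{problem}[theorem]{PROBLEM}

\newcommand{\bo}{\Box}
\newcommand{\di}{\Diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title{Strong completeness with the universal modality\\
over dense-in-themselves metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

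\begin{document}
\maketitle

\begin{abstract}
We ask which dense-in-themselves metric spaces have a sound and strongly complete deductive system in the modal language with the interior and universal modalities. A space that is $\sigma$-compact, or locally connected, or has infinitely many components, has one iff it maps continuously onto a dense subset of the Cantor set. So no connected $\sigma$-compact space has one. Nevertheless, S4UC is strongly complete over a certain connected Polish space, which maps onto every metric continuum. Over $\R^n$, not even an analytic set of infinitary rules is sound and strongly complete.
\end{abstract}

\section{Introduction}

When $\bo$ is read as the interior operator, every topological space acquires a modal logic. For a dense-in-itself metric space, this logic is always S4 \cite{MT44,RS63}. With the universal modality $\forall$, a formula can see a little more, since it can express connectedness. But much uniformity survives: all connected dense-in-themselves metric spaces have the same logic, S4UC \cite{Sheh99,GH17}.

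Those results concern single formulas. A deductive system is \emph{strongly complete} over a space $X$ if it derives all semantic consequences over $X$ of every set of formulas, finite or not. In the presence of $\forall$, infinite sets see far more of $X$ than single formulas do. They can describe continuous maps from $X$ into an arbitrary compact metric space, and strong completeness becomes a problem in continuum theory.

\subsection{Some history}

Without $\forall$, the matter was settled by Kremer \cite{Kre13}: S4 is strongly complete over every dense-in-itself metric space. With $\forall$, two extreme cases are understood, both through the work of Goldblatt and Hodkinson. If the space is compact and locally connected, there is no sound and strongly complete system \cite[corollary 9.5]{GH17}. If it is 0-dimensional, the system S4U is sound and strongly complete \cite{GH19}. At the end of \cite{GH19}, they ask what happens over arbitrary dense-in-themselves metric spaces, and whether infinitary rules can restore strong completeness where it fails.

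As far as we know, no connected space has been shown to have a sound and strongly complete system in this language. Connected logics above S4 are represented by algebras of subsets of $\R$ in \cite{BGL15}, but there the algebra can be chosen to suit the logic, whereas we have to satisfy a prescribed set of formulas.

The topology that we need goes back to Waraszkiewicz \cite{War34}. Answering a question of Hahn, he showed that no metric continuum maps onto all the others.

\subsection{The work of this paper}

We address both of Goldblatt and Hodkinson's questions for the language with $\bo$ and $\forall$. Say that a space \emph{splits} if it maps continuously onto a dense subset of the Cantor set. Table~\ref{tab} outlines the answer to the first question.

\begin{table}[ht]
\begin{center}
\begin{tabular}{ll}
\hline
dense-in-itself metric space & strong completeness\\
\hline
splits & yes: S4U\\
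infinitely many components, does not split & no\\
finitely many components, one of them $\sigma$-compact,&\\
\quad locally connected, or path-connected & no\\
the connected Polish space $\X$ of \S\ref{sec:polish} & yes: S4UC\\
\hline
\end{tabular}
\caption{Is there a sound and strongly complete deductive system?}\label{tab}
\end{center}
\end{table}

Our main results are as follows.
\begin{enumerate}
\item\label{res:class} Let $X$ be a dense-in-itself metric space that is $\sigma$-compact, or locally compact, or locally connected, or has infinitely many components. Then some deductive system is sound and strongly complete over $X$ iff $X$ splits, and in that case S4U is such a system. For compact $X$, this happens iff $X$ has uncountably many components (corollary~\ref{cor:class}).

\item\label{res:polish} There is a connected Polish space $\X$ over which S4UC is sound and strongly complete (theorem~\ref{thm:S4UC}). So the hypothesis on $X$ in (\ref{res:class}) cannot be dropped.

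\item The spaces $\R^n$ $(n\geq1)$, and indeed all non-compact connected manifolds, have the same consequence relation (theorem~\ref{thm:paths}). The complete theories satisfiable in them form a complete analytic set (theorem~\ref{thm:analytic}). Hence no Hilbert system with an analytic set of infinitary rules is sound and strongly complete over them (corollary~\ref{cor:infinitary}). This rules out, for example, any countable collection of rule schemes with countably many premises each.
\end{enumerate}
Results (\ref{res:class}) and (\ref{res:polish}) rest on two topological theorems, which show where Waraszkiewicz's obstruction ends.
\begin{enumerate}
\setcounter{enumi}{3}
\item For each connected $\sigma$-compact metric space $X$, there is a non-degenerate continuum $K$ such that all continuous maps $X\to K$ are constant (theorem~\ref{thm:constant}).
\item The connected Polish space $\X$ maps continuously onto every continuum (theorem~\ref{thm:X}).
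\end{enumerate}
All the models that we need come from a single construction, given in \S\ref{sec:sketch}.

\section{Basic definitions}

Here we fix notation and recall some standard material. We rely on \cite{Eng89} for general topology and on \cite{Kec95} for descriptive set theory.

\subsection{Topological spaces}

Spaces are non-empty. We write $\cl S$, $\inte S$, and $\partial S$ for the closure, interior, and boundary of a set $S$. A space is \emph{dense in itself} if it has no isolated points, \emph{$\sigma$-compact} if it is a countable union of compact sets, and \emph{Polish} if it is separable and completely metrisable. A \emph{continuum} is a compact connected metric space. A space is \emph{non-degenerate} if it has more than one point. A non-degenerate connected metric space is dense in itself and maps continuously onto $[0,1]$.

In a metric space, $N_\eps(x)$ is the open ball of radius $\eps$ about $x$. A set is \emph{$\eps$-sparse} if its distinct points are at distance at least $\eps$. Such a set is closed, and it has empty interior if the space is dense in itself.

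The Cantor set $2^\omega$ is denoted by $\C$. It is homogeneous, is homeomorphic to $\C\times\C$, and maps continuously onto every compact metric space. A space $X$ \emph{splits} if there is a continuous map $X\to\C$ with dense image. For example, this is so if $X$ is dense in itself and 0-dimensional, or if $X$ can be partitioned into infinitely many non-empty open sets.

\subsection{Language and semantics}

The formulas of our language $\Lang$ are built from atoms $p_n,q_n$ $(n<\omega)$ and $\top$ using $\neg,\wedge,\bo$, and $\forall$. We abbreviate $\neg\bo\neg$ to $\di$ and $\neg\forall\neg$ to $\exists$. A \emph{model} $(X,h)$ consists of a space $X$ and an assignment $h$ of a subset of $X$ to each atom. The formula $\bo\ph$ is true at $x$ if $\ph$ is true throughout a neighbourhood of $x$, and $\forall\ph$ is true at $x$ if $\ph$ is true throughout $X$. The \emph{type} of $x$ is the set of formulas true at $x$.

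A set $\Sigma\subseteq\Lang$ is \emph{satisfiable in $X$} if it is contained in the type of a point of some model $(X,h)$. We write $\Sigma\models_X\ph$ if $\Sigma\cup\{\neg\ph\}$ is not satisfiable in $X$. The following well known fact is proved by pulling back the assignment.

\begin{fact}\label{fact:open}
If there is a continuous open map from $X$ onto $X'$, then every set satisfiable in $X'$ is satisfiable in $X$.
\end{fact}

\subsection{Strong completeness and compactness}

Until \S\ref{ss:infinitary}, a \emph{deductive system} is a Hilbert system including classical propositional logic, and $\Sigma\vdash\ph$ means that $\bigwedge\Sigma_0\to\ph$ is a theorem for some finite $\Sigma_0\subseteq\Sigma$. The system is \emph{sound} over $X$ if $\Sigma\vdash\ph$ always implies $\Sigma\models_X\ph$, and \emph{strongly complete} over $X$ if the converse always holds. The latter amounts to saying that every maximal consistent set is satisfiable in $X$.

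The system S4U has the axioms and rules of S4 for $\bo$ and of S5 for $\forall$, together with $\forall\ph\to\bo\ph$. It is sound over every space. The system S4UC adds the scheme
\[
\forall(\bo\ph\vee\bo\neg\ph)\to\forall\ph\vee\forall\neg\ph,\tag{C}
\]
and is sound over every connected space.

We say that $\Lang$ is \emph{compact over $X$} if a set of formulas is satisfiable in $X$ whenever its finite subsets are. Clearly, if some deductive system is sound and strongly complete over $X$, then $\Lang$ is compact over $X$. A failure of compactness persists in every stronger language.

\subsection{The canonical space}

Let $Y$ be the set of maximal S4U-consistent sets, and put $|\ph|=\{\Gamma\in Y:\ph\in\Gamma\}$. We use two topologies on $Y$. The \emph{Stone topology} has the sets $|\ph|$ as a base, and is compact and metrisable. The coarser \emph{modal topology} has the sets $|\bo\ph|$ as a base (cf.~\cite{ABB03}). \emph{Unless we say otherwise, $Y$ carries the modal topology.} So a map into $Y$ may be continuous without being \emph{Stone-continuous}. For any model $(X,h)$, the map $X\to Y$ sending each point to its type is continuous.

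Write $\Gamma R\Delta$ if $\ph\in\Delta$ whenever $\bo\ph\in\Gamma$. In that case, $\bo\ph\in\Gamma$ also implies $\bo\ph\in\Delta$. The relation $R$ is reflexive, and $\bo\ph\in\Gamma$ iff $\ph\in\Delta$ for all $\Delta$ with $\Gamma R\Delta$.

Let $Y_\Gamma$ be the set of all $\Delta\in Y$ containing the same formulas $\forall\ph$ as $\Gamma$. It is Stone-closed, and $\forall\ph\in\Gamma$ iff $Y_\Gamma\subseteq|\ph|$. Each of $\forall\ph$ and $\neg\forall\ph$ is provably equivalent to its own box. Hence $Y_\Gamma$ is closed under $R$, and it includes every connected subset of $Y$ containing $\Gamma$.

\section{Models from sketches}\label{sec:sketch}

A continuous map $g:X\to Y$ need not be the type map of a model, because $\di\ph$ may lie in $g(x)$ although $\ph$ occurs nowhere near $x$. We show that the missing witnesses can be supplied if $g$ is Stone-continuous in enough places. The idea of assigning types in stages and passing to a limit comes from \cite{Kre13,GH19}.

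\begin{definition}\label{def:sketch}
For a map $g:X\to Y$, put $F_g(\ph)=\{x\in X:\di\ph\in g(x)\}$. A \emph{sketch} on $X$ is a pair $(g,N)$ such that
\begin{enumerate}
\item $g:X\to Y$ is continuous,
\item $N\subseteq X$ is closed, and $g$ is Stone-continuous on $X\setminus N$,
\item $F_g(\ph)\subseteq\cl(F_g(\ph)\setminus N)$ for every $\ph$.
\end{enumerate}
It is a sketch \emph{of} $\Gamma\in Y$ if, in addition,
\begin{enumerate}
\setcounter{enumi}{3}
\item $g(X)\subseteq Y_\Gamma$, $\Gamma\in g(N)$, and $N$ meets $F_g(\ph)$ whenever $\exists\ph\in\Gamma$.
\end{enumerate}
\end{definition}

The points of $N$ are those whose values will not be changed.

\begin{lemma}\label{lem:succ}
For each $\ph$ there is a map $\sigma_\ph:|\di\ph|\to|\ph|$, continuous for the Stone topology on both sides, with $\Gamma R\,\sigma_\ph(\Gamma)$ for all $\Gamma\in|\di\ph|$.
\end{lemma}

\begin{proof}
Enumerate $\Lang$ as $\psi_0,\psi_1,\ldots$. Given $\Gamma\ni\di\ph$, put $\chi_0=\ph$. Let $\chi_{n+1}$ be $\chi_n\wedge\psi_n$ if $\di(\chi_n\wedge\psi_n)\in\Gamma$, and $\chi_n\wedge\neg\psi_n$ otherwise. Inductively, $\di\chi_n\in\Gamma$. So the $\chi_n$ are consistent and lie in a unique $\sigma_\ph(\Gamma)\in Y$. If $\bo\psi_n\in\Gamma$, the first alternative is taken at step $n$, so $\Gamma R\,\sigma_\ph(\Gamma)$. Whether $\psi_n\in\sigma_\ph(\Gamma)$ depends on the membership in $\Gamma$ of only finitely many formulas, which gives continuity.
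\end{proof}

\begin{lemma}\label{lem:step}
Let $(g,N)$ be a sketch on a dense-in-itself metric space $X$, let $\ph\in\Lang$, and let $\eps>0$. There is a sketch $(g',N')$ on $X$ such that
\begin{enumerate}
\item $N\subseteq N'$, $g'$ agrees with $g$ on $N$, and $g(x)R\,g'(x)$ for all $x\in X$,
\item each $x\in F_g(\ph)$ is within $2\eps$ of some $z\in N'$ with $\ph\in g'(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $O=F_g(\ph)\setminus N$ is open, since $g$ is Stone-continuous off $N$. Choose a maximal $\eps$-sparse $Z\subseteq O$, and an open $U$ with $Z\subseteq U\subseteq\cl U\subseteq O$. Put $B=\inte\cl U$. Then $Z\subseteq B=\inte\cl B$ and $\cl B\subseteq O$. Define
\[
g'=\begin{cases}\sigma_\ph\circ g&\text{on }B,\\ g&\text{on }X\setminus B,\end{cases}
\qquad N'=N\cup Z\cup\partial B.
\]
Part 1 is clear. Part 2 holds because $F_g(\ph)\subseteq\cl O$ and every point of $O$ is within $\eps$ of a point of $Z$.

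We check that $(g',N')$ is a sketch. The set $N'$ is closed. The map $g'$ is Stone-continuous on the open sets $B$ and $X\setminus(N\cup\cl B)$, and these cover $X\setminus N'$. It is continuous because, by part 1, $g'^{-1}|\bo\psi|$ is the union of the open sets $g^{-1}|\bo\psi|$ and $B\cap g'^{-1}|\bo\psi|$.

Finally, let $V$ be an open neighbourhood of a point $x\in F_{g'}(\psi)$. We need a point of $V\cap F_{g'}(\psi)$ outside $N'$.
\begin{itemize}
\item If $x\in B$, then $V\cap B\cap F_{g'}(\psi)$ is non-empty and open. So it has a point outside $Z$, and this point will do.
\item If $x\in\partial B$, then $x\notin N$ and $g'(x)=g(x)$. So $V\cap F_g(\psi)\setminus N$ is an open neighbourhood of $x$. As $x\notin\inte\cl B$, it has a point outside $\cl B$, and this point will do.
\item If $x\notin\cl B$, then on $V\setminus\cl B$ nothing has changed, and we use clause 3 for $(g,N)$.\qedhere
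\end{itemize}
\end{proof}

\begin{theorem}\label{thm:sketch}
If there is a sketch of $\Gamma\in Y$ on a dense-in-itself metric space $X$, then $\Gamma$ is satisfiable in $X$.
\end{theorem}

\begin{proof}
Let $(g_0,N_0)$ be the sketch, and let $\ph_0,\ph_1,\ldots$ list each formula infinitely often. Obtain $(g_{n+1},N_{n+1})$ from $(g_n,N_n)$ by lemma~\ref{lem:step}, using $\ph_n$ and $\eps=2^{-n}$. For each $x$, the sequence $(g_n(x))_{n<\omega}$ lies in $Y_\Gamma$. Let $f(x)\in Y_\Gamma$ be a cluster point of it in the Stone topology. Then $f$ agrees with $g_n$ on $N_n$.

A formula $\bo\ph$ that lies in $g_n(x)$ lies in all later terms. So $\bo\ph\in f(x)$ iff $\bo\ph\in g_n(x)$ for some $n$. It follows that $f$ is continuous. It also follows that if $\di\ph\in f(x)$, then $x\in F_{g_n}(\ph)$ for all $n$. By lemma~\ref{lem:step}(2),
\begin{equation}\label{e:full}
\di\ph\in f(x)\ \Longrightarrow\ x\in\cl\{z\in X:\ph\in f(z)\}.
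\end{equation}

Assign each atom $p$ to $f^{-1}|p|$. We show by induction that $\ph$ is true at $x$ iff $\ph\in f(x)$. The atomic and boolean cases are immediate.

If $\bo\ph\in f(x)$, then by continuity $\bo\ph\in f(z)$, and so $\ph\in f(z)$, for all $z$ near $x$. If not, then $\di\neg\ph\in f(x)$, and \eqref{e:full} gives points $z$ arbitrarily near $x$ with $\ph\notin f(z)$.

If $\forall\ph\in f(x)$, then $f(X)\subseteq Y_\Gamma\subseteq|\ph|$. If not, then $\exists\neg\ph\in\Gamma$. So $\di\neg\ph\in g_0(y)=f(y)$ for some $y\in N_0$, and \eqref{e:full} gives a point $z$ with $\ph\notin f(z)$. This completes the induction.

Since $\Gamma\in g_0(N_0)=f(N_0)$, some point has type $\Gamma$.
\end{proof}

\section{Spaces with infinitely many components}

For these spaces, we show that splitting is exactly what is needed.

\begin{lemma}\label{lem:nwd}
If a dense-in-itself metric space $X$ splits, then there are a continuous $\pi:X\to\C$ and a closed nowhere dense $N\subseteq X$ such that $\pi(N)$ is dense in $\C$.
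\end{lemma}

\begin{proof}
Suppose first that $X$ can be partitioned into infinitely many non-empty open sets. By grouping them, we can take them to be $X_n$ $(n<\omega)$. Let $N$ consist of one point from each $X_n$, and let $\pi$ map $X_n$ to the $n$th member of a countable dense subset of $\C$.

Suppose now that there is no such partition. Take a continuous map $(\pi',\pi):X\to\C\times\C$ with dense image. Fix $c\in\C$, and let $N$ be the boundary of the closed set $\pi'^{-1}(c)$. So $N$ is closed and nowhere dense.

Let $D\subseteq\C$ be non-empty and clopen, and let $G=\{x:\pi'(x)\neq c,\ \pi(x)\in D\}$. Since $\C\setminus\{c\}$ can be partitioned into infinitely many non-empty open sets, so can $G$. Therefore $G$ is not closed, for otherwise adding $X\setminus G$ would give a forbidden partition of $X$. Any $x\in\cl G\setminus G$ has $\pi(x)\in D$, so $\pi'(x)=c$, and so $x\in N$. Hence $\pi(N)$ meets $D$.
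\end{proof}

\begin{theorem}\label{thm:split}
S4U is sound and strongly complete over every dense-in-itself metric space that splits.
\end{theorem}

\begin{proof}
Let $X$ be such a space, take $\pi,N$ as in lemma~\ref{lem:nwd}, and let $\Gamma\in Y$. There is a Stone-continuous surjection $\tau:\C\to Y_\Gamma$. By homogeneity of $\C$, we can suppose that $\Gamma\in\tau\pi(N)$. Put $g=\tau\pi$.

Each $F_g(\ph)$ is open and $N$ is nowhere dense, so $(g,N)$ is a sketch. As $g(N)$ is Stone-dense in $Y_\Gamma$, it is a sketch of $\Gamma$. Now apply theorem~\ref{thm:sketch}.
\end{proof}

\begin{theorem}\label{thm:nonsplit}
If $X$ has infinitely many components and does not split, then $\Lang$ is not compact over $X$.
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the formulas $\forall(\bo p_n\vee\bo\neg p_n)$ and $\exists\bigwedge_{i<n}\pm p_i$, for all $n$ and all choices of signs. In any finite partition of $X$ into non-empty clopen sets, some piece is disconnected and can be divided further. So $X$ has such partitions of every finite size, and each finite subset of $\Sigma$ is satisfiable in $X$. But if $(X,h)$ satisfied $\Sigma$, the characteristic functions of the sets $h(p_n)$ would give a continuous map $X\to\C$ with dense image.
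\end{proof}

\section{Strong completeness fails over connected $\sigma$-compact spaces}

Our plan is to find a continuum into which the given space has only constant maps, and then to write down formulas that demand a map with dense image.

\subsection{Topology}

We will use the boundary bumping theorem \cite[6.1.25]{Eng89} in the following form.

\begin{fact}\label{fact:bump}
Let $L$ be a continuum, $r:L\to\R$ continuous, and $r(z)\leq m$. The component of $z$ in $\{x\in L:r(x)\leq m\}$ either equals $L$ or contains a point $x$ with $r(x)=m$.
\end{fact}

Let $\T=\R/\mathbb Z$, and let $e:\R\to\T$ be the quotient map. The \emph{spiral} of a continuous function $w:[0,1)\to\R$ is the compact set
\[
W=\{(t,e(w(t))):0\leq t<1\}\cup(\{1\}\times\T).
\]
Let $\rho:W\to[0,1]$ and $\theta:W\to\T$ be the projections. Note that $\rho$ is onto and has connected fibres. The next lemma is a version of Waraszkiewicz's argument \cite{War34}.

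\begin{lemma}\label{lem:spiral}
For every countable family $\cZ$ of compact metric spaces, there is a spiral $W$ such that, whenever $Z\in\cZ$ and $f:Z\to W$ is continuous, $\rho f$ maps no subcontinuum of $Z$ onto $[0,1]$.
\end{lemma}

\begin{proof}
We can assume that $\cZ\neq\emptyset$. For each $Z\in\cZ$, fix a countable base, and a countable uniformly dense set of continuous maps $Z\to\T$. Let $(Z_j,\alpha_j,D_j)$ $(j\geq1)$ list all triples consisting of a space in $\cZ$, one of its chosen maps, and one of its basic open sets.

Put $t_j=1-2^{-j}$, and let $m_j$ be the midpoint of $[t_j,t_{j+1}]$. Set $w=0$ on $[0,t_1]$. Suppose that $w$ is defined on $[0,t_j]$, with $w(t_j)=0$, and let $M_j$ be the maximum of $|w|$ there. Call $j$ \emph{positive} if there are a subcontinuum $L\subseteq Z_j$, a point $z\in L\cap D_j$, and a continuous $\beta:L\to\R$, with $e\beta=\alpha_j$ on $L$ and
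\[
|\beta(z)|<1/2,\qquad \min\beta>-M_j-1,\qquad\max\beta>M_j+1.
\]
Let $w(m_j)$ be $-M_j-2$ if $j$ is positive, and $M_j+2$ otherwise. Let $w(t_{j+1})=0$, and interpolate linearly. This defines $w$, and so $W$.

Suppose for contradiction that $Z\in\cZ$, that $f:Z\to W$ is continuous, and that $r=\rho f$ maps a subcontinuum $L_0$ onto $[0,1]$. Take $z_0\in L_0$ with $r(z_0)=0$. Choose $j$ such that $Z_j=Z$, $\alpha_j$ is at distance less than $1/4$ from $\theta f$, and $z_0\in D_j\subseteq r^{-1}[0,t_1)$. There is a continuous $\eta:Z\to(-1/4,1/4)$ with $\alpha_j=\theta f+e\eta$. On $r^{-1}[0,1)$, define $\ell=wr+\eta$. Then $e\ell=\alpha_j$ there, and $|\ell|<1/4$ on $D_j$.

If $j$ is not positive, let $L$ be the component of $z_0$ in $L_0\cap r^{-1}[0,m_j]$. By fact~\ref{fact:bump}, $L$ has a point where $r=m_j$. Now $w\geq-M_j$ on $[0,m_j]$, and $w(m_j)=M_j+2$. So $L$, $z_0$, and $\ell$ show that $j$ is positive after all.

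If $j$ is positive, take witnesses $L,z,\beta$, and let $L'$ be the component of $z$ in $L\cap r^{-1}[0,m_j]$. On $L'$, the function $\beta-\ell$ is continuous and integer-valued, and it is less than 1 in absolute value at $z$. So $\beta=\ell$ on $L'$. But $\beta>-M_j-1$, while $\ell<-M_j-1$ wherever $r=m_j$. So $L'$ has no point where $r=m_j$, and fact~\ref{fact:bump} gives $L'=L$. Since $w\leq M_j$ on $[0,m_j]$, we obtain $\max\beta<M_j+1$, again a contradiction.
\end{proof}

Say that a continuum $K$ \emph{avoids} $\cZ$ if every continuous map from a space $Z\in\cZ$ to $K$ is constant on each subcontinuum of $Z$. We obtain one by inserting a spiral everywhere. Continua with similar hereditary properties have been built from spirals before: see \cite{KP17} and the references there.

\begin{lemma}\label{lem:avoid}
Every countable family $\cZ$ of compact metric spaces is avoided by some non-degenerate continuum.
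\end{lemma}

\begin{proof}
Take $W$ as in lemma~\ref{lem:spiral}. Let $K_0=[0,1]$. Given a continuum $K_n$, we choose a continuous $u_n:K_n\to[0,1]$ and put
\[
K_{n+1}=\{(x,v)\in K_n\times W:u_n(x)=\rho(v)\}.
\]
The projection $K_{n+1}\to K_n$ is a continuous surjection of compact metric spaces with connected fibres, so $K_{n+1}$ is a continuum. Hence the inverse limit $K$ of the $K_n$ is a non-degenerate continuum.

Each $K_m$ has a countable family of continuous maps into $[0,1]$ such that any two distinct points are sent to $0$ and $1$ by one of them. By bookkeeping, we arrange that each of these maps, composed with the projection $K_n\to K_m$, is chosen as $u_n$ for some $n\geq m$. Then for any distinct $x,y\in K$, one of the projections $k:K\to K_{n+1}\to W$ has $\rho k(x)=0$ and $\rho k(y)=1$.

So if $Z\in\cZ$ and a continuous $f:Z\to K$ were non-constant on a subcontinuum, some $\rho kf$ would map that subcontinuum onto $[0,1]$. This is impossible by choice of $W$.
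\end{proof}

A connected $\sigma$-compact space may have no non-degenerate subcontinua joining its distant parts, so it is not enough to avoid its compact subsets. We have to avoid certain quotients of them as well.

\begin{theorem}\label{thm:constant}
For every connected $\sigma$-compact metric space $X$, there is a non-degenerate continuum $K$ such that every continuous map $X\to K$ is constant.
\end{theorem}

\begin{proof}
Write $X=\bigcup_{n<\omega}X_n$ with each $X_n$ compact and non-empty. For a countable family $\cZ$ of compact metric spaces, let $E(\cZ)$ be the set of pairs $(x,y)\in X^2$ such that $f(x)=f(y)$ for every continuous map $f$ from $X$ into a continuum that avoids $\cZ$. This is a closed equivalence relation, and it increases with $\cZ$.

As $X^2$ is second countable, the union of all the $E(\cZ)$ has a countable dense subset. This subset lies in a single $E(\cZ)$. So there is a largest relation $E=E(\cZ)$. By lemma~\ref{lem:avoid}, it suffices to show that $E=X^2$.

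Since $X^2\setminus E$ is Lindel\"of, countably many of the maps $f$ suffice to define $E$. Together they give a continuous map $\Phi$ from $X$ into a compact metric space, such that $\Phi(x)=\Phi(y)$ iff $(x,y)\in E$. Put $Z_n=\Phi(X_n)$ and $\cZ'=\cZ\cup\{Z_n:n<\omega\}$. By maximality, $E(\cZ')=E$.

Suppose that $x,y\in X_n$ and that $\Phi(x),\Phi(y)$ lie in the same component of $Z_n$. Let $f$ be a continuous map from $X$ into a continuum $K$ that avoids $\cZ'$. Then $f$ is constant on the fibres of $\Phi$. As $X_n$ is compact, $f=f'\Phi$ on $X_n$ for some continuous $f':Z_n\to K$. This $f'$ is constant on components, so $f(x)=f(y)$. Hence $(x,y)\in E(\cZ')=E$, and $\Phi(x)=\Phi(y)$.

So the components of the compact space $Z_n$ are singletons, and $Z_n$ is 0-dimensional. By the countable sum theorem \cite[7.2.1]{Eng89}, $\Phi(X)=\bigcup_nZ_n$ is 0-dimensional as well. But it is connected, so it is a single point. That is, $E=X^2$.
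\end{proof}

\subsection{Logic}

Let $K$ be a compact metric space with a base $U_n$ $(n<\omega)$. Empty sets $U_n$ are allowed. Let $\Sigma_K$ consist of the following formulas, where $I$ ranges over finite subsets of $\omega$:
\[
\begin{array}{ll}
\forall(p_n\to\bo p_n)&\text{for all }n,\\
\exists p_n&\text{if }U_n\neq\emptyset,\\
\forall\bigvee_{n\in I}p_n&\text{if }\bigcup_{n\in I}U_n=K,\\
\forall\neg\bigwedge_{n\in I}p_n&\text{if }\bigcap_{n\in I}U_n=\emptyset.
\end{array}
\]
Plainly, $\Sigma_K$ is true throughout $K$ when each $p_n$ is assigned to $U_n$.

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item If $\Sigma_K$ is satisfiable in $X$, there is a continuous map $X\to K$ with dense image.
\item If $K$ is connected, then each finite subset of $\Sigma_K$ is satisfiable in every non-degenerate connected metric space.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $(X,h)$ satisfy $\Sigma_K$, and let $x\in X$. The sets $\cl U_n$ with $x\in h(p_n)$ have the finite intersection property, and they include sets of arbitrarily small diameter. So they have exactly one common point, $f(x)$. Each $h(p_n)$ is open and is mapped by $f$ into $\cl U_n$. Hence $f$ is continuous. Its image is dense, since $h(p_n)\neq\emptyset$ whenever $U_n\neq\emptyset$.

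2. Suppose that the finite subset involves only the $p_n$ with $n<m$. For $k\in K$, let $t(k)=\{n<m:k\in U_n\}$ and $V_k=\bigcap_{n\in t(k)}U_n$. The $V_k$ form a finite open cover of the connected space $K$. So there are $k_0,\ldots,k_l$, with $l\geq1$, such that $V_{k_i}$ meets $V_{k_{i+1}}$ for each $i<l$, and every $t(k)$ is among the $t(k_i)$.

Given a non-degenerate connected metric space $X$, take a continuous surjection $u:X\to[0,l]$. Put $h(p_n)=\bigcup\{u^{-1}(i-1,i+1):n\in t(k_i)\}$. These sets are open. For each $x$, the set $\{n<m:x\in h(p_n)\}$ has the form $t(k_i)$ or $t(k_i)\cup t(k_{i+1})$. So it contains some $t(k)$ and is contained in some $t(k')$. Moreover, every $t(k)$ arises in this way. Hence the given formulas are true.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $X$ be a dense-in-itself metric space with finitely many components, at least one of which is $\sigma$-compact, locally connected, or path-connected. Then $\Lang$ is not compact over $X$.
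\end{theorem}

\begin{proof}
The components $X_1,\ldots,X_k$ are clopen and non-degenerate. Let $X_1$ be as in the hypothesis. We first find a continuum $K$ such that no continuous map $X_1\to K$ has dense image.

If $X_1$ is $\sigma$-compact, use theorem~\ref{thm:constant}. Otherwise, let $K$ be the union of the curve $\{(s,\sin(1/s)):0<s\leq1\}$ and the segment $\{0\}\times[-1,2]$. A connected subset of $K$ that meets both parts has diameter at least 2. So a continuous map from a connected, locally connected space into $K$ stays within one part. Applying this to paths, we see that the same holds for path-connected spaces. But neither part is dense.

Let $\Sigma$ consist of $\Sigma_K$, formulas saying that $q_1,\ldots,q_k$ partition the space into non-empty clopen sets, and the formulas $\exists(q_i\wedge p_n)$ for $1\leq i\leq k$ and $U_n\neq\emptyset$. Each finite subset of $\Sigma$ is satisfiable in $X$: assign $q_i$ to $X_i$, and apply lemma~\ref{lem:code}(2) in each component.

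If $(X,h)$ satisfied all of $\Sigma$, the sets $h(q_i)$ would be the components of $X$, in some order. Restricting $h$ to $X_1$ would then give a model of $\Sigma_K$, contrary to lemma~\ref{lem:code}(1).
\end{proof}

\begin{corollary}\label{cor:class}
Let $X$ be a dense-in-itself metric space that is $\sigma$-compact, or locally compact, or locally connected, or has infinitely many components. The following are equivalent:
\begin{enumerate}
\item some deductive system is sound and strongly complete over $X$,
\item S4U is sound and strongly complete over $X$,
\item $X$ splits.
\end{enumerate}
If $X$ is compact, these hold iff $X$ has uncountably many components. If $X$ is locally connected, they hold iff $X$ has infinitely many components.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:split} gives $3\Rightarrow2$, and $2\Rightarrow1$ is trivial. Assume 1, so that $\Lang$ is compact over $X$. Components inherit $\sigma$-compactness, local compactness, and local connectedness, and a connected locally compact metric space is $\sigma$-compact \cite[5.1.27]{Eng89}. So by theorem~\ref{thm:finite}, $X$ has infinitely many components. By theorem~\ref{thm:nonsplit}, it splits.

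A compact space that splits maps onto $\C$, so it has uncountably many components. Conversely, the space of components of a compact metric space is compact, metrisable, and 0-dimensional. If it is uncountable, it contains a copy of $\C$ and retracts onto it. Finally, the components of a locally connected space are open, so it splits iff there are infinitely many of them.
\end{proof}

\section{Strong completeness holds over a connected Polish space}\label{sec:polish}

By lemma~\ref{lem:code}, a connected space over which S4UC is strongly complete has to map densely into every continuum. Theorem~\ref{thm:constant} shows that it cannot be $\sigma$-compact. We will find one among spaces of functions.

\subsection{Topology}

A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua that meet are nested. Applying \cite[(19.3)]{MT84} (see also \cite{HMP00}) to the Hilbert cube gives the following.

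\begin{fact}\label{fact:H}
There is a hereditarily indecomposable continuum $H$ such that every continuum is a continuous image of a subcontinuum of $H$.
\end{fact}

Fix such an $H$. Its subcontinua form a compact space $\mathcal C(H)$ under the Hausdorff metric $d_H$. The next fact goes back to Kelley \cite{Kel42}; see also \cite[\S6]{HMP00}.

\begin{fact}\label{fact:whitney}
There is a continuous $\mu:\mathcal C(H)\to[0,1]$, called a \emph{Whitney map}, that is 0 on singletons, is 1 on $H$, and is strictly increasing with respect to inclusion. For each $x\in H$ and $t\in[0,1]$, there is exactly one $P(x,t)\in\mathcal C(H)$ with $x\in P(x,t)$ and $\mu P(x,t)=t$.
\end{fact}

The map $P:H\times[0,1]\to\mathcal C(H)$ has closed graph, so it is uniformly continuous.

Let $M$ be a compact metric space. A \emph{bundle} in $M$ is a map $\lambda$ from $\C$ to the non-empty closed subsets of $M$ that is continuous for the Hausdorff metric. A \emph{section} of $\lambda$ is a continuous $s:\C\to M$ with $s(c)\in\lambda(c)$ for all $c$. The sections form a complete separable metric space $S(\lambda)$ under the supremum metric. We obtain sections from Michael's 0-dimensional selection theorem \cite{Mic56}:

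\begin{fact}\label{fact:michael}
Let $\kappa(c)$ $(c\in\C)$ be non-empty closed subsets of $M$ such that $\{c:\kappa(c)\cap O\neq\emptyset\}$ is open for every open $O\subseteq M$. Then there is a continuous $s:\C\to M$ with $s(c)\in\kappa(c)$ for all $c$. At any one point $c_0$, the value $s(c_0)\in\kappa(c_0)$ can be prescribed.
\end{fact}

\begin{lemma}\label{lem:select}
Let $\lambda$ be a bundle in $M$.
\begin{enumerate}
\item If $s:\C\to M$ is continuous and $d(s(c),\lambda(c))<\eps$ for all $c$, then there is $s'\in S(\lambda)$ with $d(s,s')\leq\eps$.
\item For each $c_0\in\C$, evaluation at $c_0$ is a continuous open map from $S(\lambda)$ onto $\lambda(c_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, apply fact~\ref{fact:michael} to $\kappa(c)=\cl(\lambda(c)\cap N_\eps(s(c)))$. We can also make $s'(c_0)$ any given point of $\lambda(c_0)\cap N_\eps(s(c_0))$, and taking $s\in S(\lambda)$ then shows that evaluation is open. It is clearly continuous, and it is onto by fact~\ref{fact:michael} applied to $\lambda$.
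\end{proof}

Here is the key step. There need be no non-degenerate continuum inside $S(\lambda)$ to hold it together, so we argue by contradiction, squeezing a supposed separation between two nearby levels of $\mu$.

\begin{theorem}\label{thm:sections}
For every continuous $\lambda:\C\to\mathcal C(H)$, the space $S(\lambda)$ is connected.
\end{theorem}

\begin{proof}
For $s\in S(\lambda)$ and $t\in[0,1]$, define a bundle $\lambda_{s,t}$ by
\[
\lambda_{s,t}(c)=P\big(s(c),\min(t,\mu\lambda(c))\big),
\]
and write $S(s,t)$ for $S(\lambda_{s,t})$. By hereditary indecomposability, fact~\ref{fact:whitney}, and uniform continuity of $P$, we have:
\begin{itemize}
\item[(a)] $\lambda_{s,t}(c)$ increases with $t$, from $\{s(c)\}$ at $t=0$ to $\lambda(c)$ at $t=1$.
\item[(b)] If $s'\in S(s,t)$, then $\lambda_{s',t}=\lambda_{s,t}$.
\item[(c)] For each $\eps>0$ there is $\delta>0$ such that $d_H(\lambda_{s,t}(c),\lambda_{s,t'}(c))<\eps$ for all $s$ and $c$, whenever $|t-t'|\leq\delta$.
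\end{itemize}
Suppose that $\chi:S(\lambda)\to\{0,1\}$ is continuous and onto. Call $(s,t)$ \emph{mixed} if $\chi$ takes both values on $S(s,t)$. By (a), every pair $(s,1)$ is mixed, and no pair $(s,0)$ is.

\paragraph{Step 1.} We define mixed pairs $(s_n,t_n)$ by induction, starting with any $s_0$ and $t_0=1$. Given $(s_n,t_n)$, let
\[
m_n=\inf\{t:(s,t)\text{ is mixed for some }s\in S(s_n,t_n)\}.
\]
Then $m_n\leq t_n$. Choose a mixed pair $(s_{n+1},t_{n+1})$ with
\[
s_{n+1}\in S(s_n,t_n),\qquad t_{n+1}\leq t_n,\qquad t_{n+1}<m_n+2^{-n}.
\]

\paragraph{Step 2.} By (a) and (b), the bundles $\lambda_{s_n,t_n}$ decrease pointwise, and $\lambda_{s_n,t_n}=\lambda_{s_k,t_n}$ for all $k\geq n$. The $t_n$ converge, so by (c) these bundles converge uniformly. Their limit is a bundle contained pointwise in all of them. Let $s$ be a section of it. Then $s\in S(s_n,t_n)$ for every $n$.

\paragraph{Step 3.} Choose $\eps>0$ such that $\chi$ is constant on the closed $\eps$-ball about $s$. Take $\delta$ as in (c), and $n$ with $2^{-n}\leq\delta$. As $(s_{n+1},t_{n+1})$ is mixed, there is $s'\in S(s_{n+1},t_{n+1})$ with $\chi(s')\neq\chi(s)$. Put $t=\max(0,t_{n+1}-\delta)$. Either $t=0$ or $t<m_n$. Since $s'\in S(s_n,t_n)$, in both cases $(s',t)$ is not mixed.

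On the other hand, (b) gives $s(c)\in\lambda_{s',t_{n+1}}(c)$ for all $c$. So by (c), $d(s(c),\lambda_{s',t}(c))<\eps$ for all $c$. By lemma~\ref{lem:select}(1), there is $s''\in S(s',t)$ with $d(s,s'')\leq\eps$. Then $\chi(s'')=\chi(s)\neq\chi(s')$, so $(s',t)$ is mixed. This is a contradiction.
\end{proof}

To make room for sketches, we now attach some arcs. Let $\mathbf e_i$ $(i<\omega)$ be the unit vectors of $\ell^2$, let $J_i=\{t\mathbf e_i:0\leq t\leq2^{-i}\}$, and let $J$ be the compact space $\bigcup_iJ_i$. For $L\in\mathcal C(H)$ and $\bar a\in L^\omega$, put
\[
L_{\bar a}=(L\times\{0\})\cup\bigcup_{i<\omega}(\{a_i\}\times J_i)\ \subseteq\ H\times J.
\]
Since the $J_i$ shrink to a point, $L_{\bar a}$ is a non-degenerate continuum, and it depends continuously on $(L,\bar a)$. These pairs form a closed subset of $\mathcal C(H)\times H^\omega$. So we can fix a continuous surjection $c\mapsto(L(c),\bar a(c))$ from $\C$ onto the set of them.

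\begin{definition}
Let $\X$ be the space of sections of the bundle $c\mapsto L(c)_{\bar a(c)}$.
\end{definition}

\begin{theorem}\label{thm:X}
$\X$ is a connected dense-in-itself Polish space. Every $L_{\bar a}$ is the image of $\X$ under a continuous open map, and every continuum is a continuous image of $\X$.
\end{theorem}

\begin{proof}
A point of $\X$ is a pair $(s,v)$ of continuous maps $s:\C\to H$ and $v:\C\to J$. The path $t\mapsto(s,tv)$ joins it in $\X$ to $(s,0)$. The points of the latter form make up a copy of the space of sections of $c\mapsto L(c)$, which is connected by theorem~\ref{thm:sections}. So $\X$ is connected.

The open maps are given by lemma~\ref{lem:select}(2). In particular, $\X$ is non-degenerate, and so dense in itself. Since $L_{\bar a}$ projects onto $L$, the last assertion follows from fact~\ref{fact:H}.
\end{proof}

\subsection{Logic}

We first turn axiom (C) into a continuum. The construction imitates the geometric realisation of a finite poset.

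\begin{lemma}\label{lem:realise}
Let $\Gamma\in Y$ contain all instances of {\rm(C)}. There are a continuum $K$ and a continuous $g:K\to Y_\Gamma$ such that $\Gamma\in g(K)$, and $F_g(\ph)\neq\emptyset$ whenever $\exists\ph\in\Gamma$.
\end{lemma}

\begin{proof}
The sets $|\bo\ph|\cap Y_\Gamma$ form a countable lattice $\cO$ under $\cap$ and $\cup$, containing $\emptyset$ and $Y_\Gamma$. Let $K\subseteq[0,1]^{\cO}$ be the set of lattice homomorphisms $z:\cO\to[0,1]$ with $z(\emptyset)=0$ and $z(Y_\Gamma)=1$. It is compact and metrisable. A map $z:\cO\to[0,1]$ lies in $K$ iff $\{A:z(A)>r\}$ is a prime filter for each $r\in[0,1)$. For $\Delta\in Y_\Gamma$, define $z_\Delta\in K$ by $z_\Delta(A)=1$ if $\Delta\in A$, and $z_\Delta(A)=0$ otherwise.

Let $z\in K$. No finite intersection of sets $A\in\cO$ with $z(A)>0$ is covered by finitely many $B\in\cO$ with $z(B)=0$. By Stone-compactness of $Y_\Gamma$, we can therefore choose $g(z)\in Y_\Gamma$ such that
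\[
g(z)\in A\iff z(A)>0,\qquad\text{for all }A\in\cO.
\]
We choose $g(z_\Gamma)=\Gamma$. The displayed condition makes $g$ continuous. It also shows that $g(z_\Delta)$ and $\Delta$ contain the same formulas $\di\ph$. So $F_g(\ph)\neq\emptyset$ whenever $\exists\ph\in\Gamma$.

It remains to show that $K$ is connected. By the description in terms of prime filters, $K$ contains the straight segment from $z$ to $z_{g(z)}$, for each $z\in K$. It also contains the segment from $z_\Delta$ to $z_{\Delta'}$ whenever $\Delta R\Delta'$, because then $z_\Delta\leq z_{\Delta'}$.

Let $V\subseteq K$ be clopen. The set $\{\Delta\in Y_\Gamma:z_\Delta\in V\}$ is Stone-clopen in $Y_\Gamma$, so it is $|\ph|\cap Y_\Gamma$ for some $\ph$. The segments of the second kind show that $R$-related members of $Y_\Gamma$ agree on $\ph$. Hence $\forall(\bo\ph\vee\bo\neg\ph)\in\Gamma$. By (C), $V$ contains all the $z_\Delta$ or none of them. The segments of the first kind now show that $V$ is $K$ or $\emptyset$.
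\end{proof}

\begin{theorem}\label{thm:S4UC}
S4UC is sound and strongly complete over $\X$.
\end{theorem}

\begin{proof}
Soundness holds because $\X$ is connected. Let $\Gamma$ be maximal S4UC-consistent. By fact~\ref{fact:H}, we can take the continuum in lemma~\ref{lem:realise} to be some $L\in\mathcal C(H)$. Let $g:L\to Y_\Gamma$ be the map so obtained. Choose $\bar a\in L^\omega$ whose terms include a dense subset of $F_g(\ph)$, for each $\ph$. Define $g^+:L_{\bar a}\to Y_\Gamma$ by $g^+(x,v)=g(x)$, and put $N=L\times\{0\}$.

The map $g^+$ is continuous, and it is locally constant off $N$. Each point of $F_{g^+}(\ph)\cap N$ is in the closure of the set of points $(a_i,0)$ with $a_i\in F_g(\ph)$. Each of those is a limit of other points of its arc $\{a_i\}\times J_i$, which lie in $F_{g^+}(\ph)\setminus N$. So $(g^+,N)$ is a sketch, and by lemma~\ref{lem:realise} it is a sketch of $\Gamma$.

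By theorem~\ref{thm:sketch}, $\Gamma$ is satisfiable in $L_{\bar a}$. By theorem~\ref{thm:X} and fact~\ref{fact:open}, it is satisfiable in $\X$.
\end{proof}

The proof also shows that every S4UC-consistent set is satisfiable in \emph{some} continuum. By theorem~\ref{thm:finite}, no single continuum serves for all of them.

\section{Euclidean spaces}

Throughout this section, $X$ is a non-compact, connected, locally path-connected, separable metric space: for instance, $\R^n$ with $n\geq1$. Such a space is path-connected and dense in itself. We determine which sets are satisfiable in $X$, and deduce that infinitary rules cannot capture them.

\subsection{Satisfiability and paths}

\begin{theorem}\label{thm:paths}
A set $\Gamma\in Y$ is satisfiable in $X$ iff, whenever $\exists\ph\in\Gamma$, there is a path in $Y$ from $\Gamma$ to a member of $|\ph|$. In particular, $\models_X$ is the same for all the spaces $X$ of this section.
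\end{theorem}

\begin{proof}
For $\Rightarrow$, compose paths in $X$ with the type map.

For $\Leftarrow$, traverse each of the given paths, out and back, infinitely often. This yields a continuous $\gamma:\R\to Y_\Gamma$ such that every $\gamma[r,\infty)$ contains $\Gamma$ and meets $|\ph|$ whenever $\exists\ph\in\Gamma$. Choose a countable $T\subseteq\R$ that includes, for each $\ph$, a dense subset of $F_\gamma(\ph)$ and the countably many points of $F_\gamma(\ph)$ that are isolated in it from at least one side. Then
\begin{equation}\label{e:twosided}
\text{each }t\in F_\gamma(\ph)\setminus T\text{ is a limit from both sides of points of }F_\gamma(\ph)\cap T.
\end{equation}

As $X$ is not compact, there is a continuous $u:X\to\R$ that is unbounded above. The set $D$ of values of $u$ at its local maxima and minima is countable, since each is the maximum or minimum of $u$ on a member of a countable base. Take a continuous non-decreasing surjection $b:\R\to\R$ such that $I_t=b^{-1}(t)$ is a non-degenerate interval for each $t\in T$. By composing $b$ with a translation, we can arrange that none of these countably many intervals has an endpoint in $D$.

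Put $v=bu$ and $g=\gamma v$, and let $N$ be the closed set of points at which $v$ is not locally constant. We claim that $(g,N)$ is a sketch of $\Gamma$. The result will then follow from theorem~\ref{thm:sketch}.

Clauses 1 and 2 of definition~\ref{def:sketch} are clear. As $X$ is connected and $v$ is not constant, each non-empty fibre of $v$ has a boundary point, which lies in $N$. So $g(N)=g(X)$, and this includes some $\gamma[r,\infty)$. Clause 4 follows.

For clause 3, let $x\in F_g(\ph)\cap N$, let $V$ be a connected open neighbourhood of $x$, and put $t=v(x)$. It is enough to find $t'\in F_\gamma(\ph)\cap T$ such that the interval $u(V)$ meets $\inte I_{t'}$, because $u^{-1}(\inte I_{t'})\subseteq F_g(\ph)\setminus N$.

If $t\in T$, then since $x\in N$, the value $u(x)$ is an endpoint of $I_t$. So it is not in $D$, and it is therefore interior to $u(V)$. We can take $t'=t$. If $t\notin T$, we use the fact that $v(V)$ is a non-degenerate interval containing $t$. By \eqref{e:twosided}, it has an interior point $t'\in F_\gamma(\ph)\cap T$, and then $I_{t'}\subseteq u(V)$.
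\end{proof}

\subsection{Strong completeness fails even with infinitary rules}\label{ss:infinitary}

Let $\mathrm{Sat}$ be the set of all $\Gamma\in Y$ that are satisfiable in $X$. In this subsection, the words `Borel' and `analytic' refer to the Stone topology on $Y$, and completeness of an analytic set is with respect to Borel reductions. We need two classical results.

\begin{fact}\label{fact:dst}
\begin{enumerate}
\item (Hurewicz; see \cite[\S27.B]{Kec95}.) Let $G$ be the set of $c\in\C$ with infinitely many 1s. In the space of non-empty closed subsets of $\C$, the set $\{Q:Q\cap G\neq\emptyset\}$ is complete analytic. In particular, it is not coanalytic.
\item (Arsenin--Kunugui; see \cite[18.18]{Kec95}.) If a Borel subset of a product of two Polish spaces has $\sigma$-compact vertical sections, then its projection to the first factor is Borel.
\end{enumerate}
\end{fact}

The device of coding analytic sets into path components of compact subsets of $\R^3$ is familiar from the work of Becker \cite{Bec98}.

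\begin{theorem}\label{thm:analytic}
The set $\mathrm{Sat}$ is complete analytic.
\end{theorem}

\begin{proof}
We first check that it is analytic. There is a path from $\Gamma$ to $\Delta$ iff there are closed sets $C_\psi\subseteq[0,1]$ $(\psi\in\Lang)$ such that
\begin{itemize}
\item $0\in C_\psi$ iff $\bo\psi\notin\Gamma$, and $1\in C_\psi$ iff $\bo\psi\notin\Delta$,
\item $\bigcap_{\chi\in I'}C_\chi\subseteq\bigcup_{\psi\in I}C_\psi$ whenever $I,I'$ are finite and $\bigwedge_{\psi\in I}\bo\psi\to\bigvee_{\chi\in I'}\bo\chi$ is a theorem of S4U.
\end{itemize}
Indeed, given a path $\gamma$, take $C_\psi=\{t:\bo\psi\notin\gamma(t)\}$. Conversely, given the $C_\psi$, the set $\{\bo\psi:t\notin C_\psi\}\cup\{\neg\bo\psi:t\in C_\psi\}$ is consistent for each $t$, and we extend it to $\gamma(t)\in Y$, choosing $\Gamma$ and $\Delta$ at the ends. The conditions above are Borel, so by theorem~\ref{thm:paths}, $\mathrm{Sat}$ is analytic.

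We now reduce the set in fact~\ref{fact:dst}(1) to $\mathrm{Sat}$.

\paragraph{Step 1.} For $c\in\C$, let $\hat c$ be the corresponding point of the middle-thirds set in $[0,1]$. For $0<s\leq1$, put
\[
y_c(s)=2^{-k}\sin^2(\pi/s),\quad\text{where }k=|\{i<1/s:c_i=1\}|.
\]
This is jointly continuous in $c$ and $s$. As $s\to0$, it tends to 0 if $c\in G$, and has no limit otherwise. Let $A=\{0\}\times[0,2]\times\{0\}$. For non-empty closed $Q\subseteq\C$, define
\[
K_Q=A\cup\{(s,\ y_c(s),\ s(1-s)\hat c):c\in Q,\ 0<s\leq1\}.
\]
This set is compact, and $\{(Q,x):x\in K_Q\}$ is closed. Both $A$ and $K_Q\setminus A$ are path-connected, the latter through the point $(1,0,0)$. Neither is dense in $K_Q$.

We claim that $K_Q$ is path-connected iff $Q$ meets $G$. If $c\in Q\cap G$, the curve indexed by $c$ converges to a point of $A$, and so joins the two parts. Conversely, suppose that some path joins them. A piece of it, $t\mapsto(s(t),y(t),z(t))$, has $s(0)=0$, and $0<s(t)<1$ for $t>0$. For $t>0$, the quotient $z/(s(1-s))$ is continuous with values in the middle-thirds set. So it is a constant $\hat c$, with $c\in Q$, and $y(t)=y_c(s(t))$. On each interval $(0,t_0]$, the function $s$ takes all sufficiently small positive values. Hence $y_c(s)\to y(0)$ as $s\to0$, and $c\in G$.

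\paragraph{Step 2.} Fix a countable base $B_n$ $(n<\omega)$ of $\R^3$. Make $K_Q$ a model by assigning $p_n$ to $B_n\cap K_Q$ and $q_n$ to $\emptyset$. Let $\Gamma_Q$ be the type of $(1,0,0)$. It includes $\Sigma_{K_Q}$, formed with the base $B_n\cap K_Q$.

If $Q$ meets $G$, then composing paths in $K_Q$ with the type map shows that $\Gamma_Q$ meets the condition of theorem~\ref{thm:paths}. So $\Gamma_Q\in\mathrm{Sat}$. Conversely, if $\Gamma_Q\in\mathrm{Sat}$, then by lemma~\ref{lem:code}(1), $K_Q$ has a dense path-connected subset. By step 1, $Q$ meets $G$.

\paragraph{Step 3.} It remains to see that $Q\mapsto\Gamma_Q$ is Borel. We show by induction that each set
\[
A_\ph=\{(Q,x):x\in K_Q\text{ and }\ph\text{ is true at }x\text{ in }K_Q\}
\]
is Borel. The atomic and boolean cases are clear. Each vertical section of $A_\ph$ is a boolean combination of closed subsets of $K_Q$, so it is $\sigma$-compact. Hence, if $A_\ph$ is Borel, then by fact~\ref{fact:dst}(2) so is the set $E_n$ of those $Q$ whose section meets $B_n$. Now $(Q,x)\in A_{\di\ph}$ iff $Q\in E_n$ for all $n$ with $x\in B_n$. Also, $(Q,x)\in A_{\exists\ph}$ iff $x\in K_Q$ and $Q\in\bigcup_nE_n$. These conditions are Borel, which completes the induction.
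\end{proof}

An \emph{infinitary rule} is a sequence $(\ph,\ph_0,\ph_1,\ldots)$ of formulas, with conclusion $\ph$ and premises $\ph_n$. The rules form a Polish space $\Lang^\omega$, where $\Lang$ is discrete. An \emph{infinitary Hilbert system} is a set $\cR$ of rules. We write $\Sigma\vdash_\cR\ph$ if $\ph$ lies in the smallest set that includes $\Sigma\cup\{\top\}$ and is closed under $\cR$. Soundness and strong completeness are defined as before.

Axioms are rules whose premises are all $\top$. Rules that apply only to theorems, such as generalisation, are accommodated by listing the theorems as axioms. Some restriction on $\cR$ is needed, since the set of all sound rules is trivially strongly complete. We ask only that $\cR$ be analytic. This holds, for example, if $\cR$ consists of all substitution instances of countably many rules.

\begin{corollary}\label{cor:infinitary}
No analytic infinitary Hilbert system is sound and strongly complete over $X$.
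\end{corollary}

\begin{proof}
Suppose that $\cR$ is such a system, and let $\Gamma\in Y$. If $\Gamma$ is satisfiable in $X$, it is the type of a point, so by soundness it is closed under $\cR$. If $\Gamma$ is closed under $\cR$, then $\Gamma\not\vdash_\cR\bot$, so by strong completeness it is satisfiable in $X$.

Thus $\Gamma\notin\mathrm{Sat}$ iff some rule in $\cR$ has its premises in $\Gamma$ and its conclusion outside $\Gamma$. This condition is analytic. So $\mathrm{Sat}$ is coanalytic, contrary to theorem~\ref{thm:analytic}.
\end{proof}

\section{Conclusion}

For $\sigma$-compact and for locally connected spaces, strong completeness with $\forall$ depends only on the clopen sets. It holds over $\mathbb Q$, $\C\times[0,1]$, and $\R\setminus\mathbb Z$. It fails over $(\omega+1)\times[0,1]$, over every non-degenerate continuum, and over $\R^n$. These failures carry over to the stronger languages of \cite{GH19}, with coderivative, difference, or counting modalities.

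The consequence relations themselves are much more varied. By lemma~\ref{lem:code}, if $X$ and $K$ are continua and every set satisfiable in $K$ is satisfiable in $X$, then $X$ maps onto $K$. There are uncountably many continua none of which maps onto another \cite{War32}. They all have the logic S4UC, yet their consequence relations are pairwise incomparable.

Our classification leaves out the spaces with finitely many components, none of which is $\sigma$-compact, locally connected, or path-connected. Theorem~\ref{thm:S4UC} shows that a different criterion is needed there.

\begin{problem}
Characterise the connected metric spaces over which S4UC is strongly complete. Such a space must map densely into every continuum. Is that enough?
\end{problem}

Corollary~\ref{cor:infinitary} concerns non-compact spaces, and systems whose rules act on formulas. It does not exclude labelled calculi, or rules that introduce fresh atoms.

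\begin{problem}
Is there an analytic infinitary Hilbert system that is sound and strongly complete over $[0,1]$? Can theorem~\ref{thm:paths} be turned into a natural labelled calculus for $\R$?
\end{problem}

\begin{problem}
Is there a connected dense-in-itself metric space over which the language with $\forall$ and the coderivative operator is compact?
\end{problem}

\end{document}
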